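\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks,citecolor=blue,linkcolor=magenta]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{Polynomial-Time Approximation Schemes for\\
Non-Uniform $k$-Center and Geometric Burning in Fixed Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a bicriteria approximation scheme for the non-uniform $k$-center
problem, in which a set of points must be covered by balls of prescribed radii.
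For every fixed $\eps>0$, and in every metric of fixed doubling dimension, our
algorithm exceeds the optimal dilation by a factor of at most $1+\eps$, and uses
the $i$ largest radii at most $(1+\eps)i$ times, for all $i$. It is
deterministic, and it takes polynomial time for any number of distinct radii.
With this number of balls, the best previous factor was $8+\eps$, even in the
Euclidean plane. Under Gap-ETH, the running time cannot be brought below
$n^{\Omega(1/\eps)}$, even on the line. We also obtain PTAS's for point burning
and anywhere burning in every fixed dimension, which answers a question of
Gokhale, Keil and Mondal. The best known ratios in the Euclidean plane were
about $1.944$ and $1.833$.

The main tool is a branching procedure that applies to any polytope with an
optimization oracle. It finds part of an unknown integral point, together with a
fractional point that is small on the remaining coordinates of a prescribed set.
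\end{abstract}

\section{Introduction}

In the \emph{non-uniform $k$-center problem} (NUkC), the input is a metric space
on $n$ points $P\cup F$, where $P$ is the set of \emph{clients} and $F$ is the
set of possible \emph{centers}, and a list of radii $r_1\ge\dots\ge r_k\ge0$. A
choice of centers $c_1,\dots,c_k\in F$ has \emph{dilation} $\beta$ if the closed
balls $B(c_i,\beta r_i)$ cover $P$. The goal is to minimize the dilation. We
denote the optimum by $\OPT$, and assume that it is finite. Since no more than
$|P|$ balls are ever needed, we also assume $k\le n$. Chakrabarty, Goyal and
Krishnaswamy~\cite{CGK} introduced the problem, with $P=F$, to model the
stationing of vehicles of different speeds. Equal radii give the $k$-center
problem, and radii equal to zero represent outliers. In \emph{geometric
burning}, one looks for the least $k$ such that a point set can be covered by
balls of radii $0,1,\dots,k-1$.

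NUkC has no constant-factor approximation unless $\mathrm{P}=\mathrm{NP}$~\cite{CGK},
so algorithms are allowed some additional balls. We count them as in the
\emph{smooth} model of Blauth, N\"obel and Zenklusen~\cite{BNZ}. An
\emph{$(\alpha,\beta)$-cover} is a set of pairs $(c,i)$, with center $c\in F$
and \emph{type} $i\in\{1,\dots,k\}$, such that the balls $B(c,\beta r_i)$ cover
$P$ and, for every $i$, at most $\alpha i$ pairs have type at most $i$. An
\emph{$(\alpha,\beta)$-approximation} is an $(\alpha,\beta\OPT)$-cover.

In general metrics, $\beta<2$ is NP-hard to achieve for every constant $\alpha$
(see~\cite{BP}). Our subject is the geometric case. A metric has \emph{doubling
dimension} at most $d$ if each of its balls can be covered by $2^d$ balls of half
the radius. Every subset of a $D$-dimensional normed space has doubling
dimension $O(D)$.

\subsection{Our results and techniques}

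We show that, for fixed $d$ and $\eps$, a $(1+\eps,1+\eps)$-approximation can be
computed in deterministic polynomial time (Theorem~\ref{thm:main}). There is no
restriction on the number of distinct radii or on their ratios. In particular,
dilation $(1+\eps)\OPT$ is attained with at most two balls of each type. As far
as we know, the best earlier guarantees for $\alpha=1+\eps$ and arbitrary radii,
even in the plane, were those for general metrics: $\beta=8+\eps$ with
randomization~\cite{BP}, and $\beta=15+\eps$ without it~\cite{BNZ}.

Two further results follow the main one. Under Gap-ETH, the exponent of the
running time must grow at least linearly in $1/\eps$
(Theorem~\ref{thm:lower}). Also, both versions of geometric burning have a
polynomial-time approximation scheme (PTAS) in every fixed dimension
(Theorem~\ref{thm:burning}). Gokhale, Keil and Mondal~\cite{GKM} asked whether
this holds in the plane.

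The algorithm first groups the radii into $L=O(\eps^{-1}\log 2k)$ levels, as
in~\cite{ABZ,BNZ,BP}. It then builds nested partitions of the clients, so that
each cell offers a constant number of choices to the balls of its own scale.
Nested cells of this kind, with one cell size for each class of objects, are
known from approximation schemes for disk graphs, fat objects, and circle
packing~\cite{EJS,Chan,MPSSW}. We construct ours by ball
carving~\cite{CKR,Talwar}. Dynamic programming now optimizes any single linear
objective, but we have $L$ budgets to meet, and recording all of them would take
quasi-polynomial time. Rounding a linear program costs $O(L)$ additional balls
per level, which is too much for the levels of the $O(L)$ largest balls.

Our main step deals with these balls. We find a subset of the large balls of an
optimal solution, and a fractional solution in which every other large ball has
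a very small value. Those small values can then be eliminated by conditioning.
Enumeration guided by a linear program was used for this purpose
in~\cite{ABZ,CGK,BNZ}. The closest procedure is that of Blauth and
Pr\"u{\ss}ner~\cite{BP}, who sample a client according to a dual solution and open a
ball of twice the radius there. Their deterministic version also doubles the
budgets. In our procedure the dual weights are on the balls, so the radii are
preserved. We branch on several balls at a time, and a Kraft-type inequality
bounds the search tree, with no randomization and no loss in the budgets.

\subsection{Related works}

For equal radii, the $k$-center problem in the plane is NP-hard to approximate
within~$1.82$~\cite{FG}, while the number of unit disks needed to cover a point
set has a PTAS, by the shifting technique of Hochbaum and Maass~\cite{HM}.

For arbitrary radii and general metrics, Chakrabarty~\emph{et~al.}~\cite{CGK}
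obtained constant $\alpha$ and $\beta$. They exploited a connection with fire
containment on trees, and the algorithm of Adjiashvili~\emph{et~al.}~\cite{ABZ}
for that problem. Blauth~\emph{et~al.}~\cite{BNZ} gave a PTAS for smooth fire
containment on trees, and a $(1+\eps,15+\eps)$-approximation for NUkC. Blauth
and Pr\"u{\ss}ner~\cite{BP} gave a randomized $(1+\eps,8+\eps)$-approximation and a
deterministic $(O_\eps(1),2+\eps)$-approximation. Their paper also surveys the
constant-factor algorithms for a fixed number of distinct radii. That case was
considered in the plane by Ettmayr~\cite{Ett}, and in unweighted graphs of
bounded treewidth by Lieskovsk\'y and Sgall~\cite{LS}. In Euclidean spaces,
Bandyapadhyay~\emph{et~al.}~\cite{BFM} obtained dilation $(1+\eps)\OPT$ without
additional balls, in time exponential in $k$.

Geometric burning was introduced by Keil~\emph{et~al.}~\cite{KMM}, who proved
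NP-hardness and gave ratio $2+\eps$ for \emph{anywhere burning}, where centers
are arbitrary, and for \emph{point burning}, where they are input points.
Gokhale~\emph{et~al.}~\cite{GKM} gave PTAS's on the line, and ratios of about
$1.922$ and $1.963$, respectively, in the plane. Kamali and Shabanijou~\cite{KS}
lowered these to about $1.833$ and $1.944$. For the $\ell_1$ and $\ell_\infty$
planes, Kamali and Yazdani~\cite{KY} obtained $1.75+\eps$ and $1.9451+\eps$. They
also gave ratio $2-2^{-D-1}+\eps$ for anywhere burning in $\ell_\infty^D$. For
burning in graphs, PTAS's are known for bounded treewidth~\cite{LS}; see
also~\cite{Mar} for forests.

\paragraph{Organization}
Section~\ref{sec:kernel} describes the branching procedure.
Section~\ref{sec:layered} applies it to a covering problem over nested
partitions, and Section~\ref{sec:scheme} reduces NUkC to that problem.
Section~\ref{sec:lower} contains the lower bounds. Section~\ref{sec:general}
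treats arbitrary centers and geometric burning, and Section~\ref{sec:final}
lists open questions.

\section{Enumeration Through Linear Programming Duality}\label{sec:kernel}

We use two results of Gr\"otschel, Lov\'asz and
Schrijver~\cite[Theorems~6.4.9 and~6.5.11]{GLS}. They concern
\emph{well-described} polyhedra, that is, rational polyhedra given with a bound
on the encoding length of each defining inequality, or equivalently of each
generating point and ray. First, linear optimization and separation reduce to
each other in polynomial time. Second, with either oracle, a rational point of a
polytope can be written as a convex combination of vertices in polynomial time.

In this section, $E$ is a finite set, and $Q\subseteq[0,1]^E$ is a nonempty
well-described polytope with an optimization oracle. We are also given
$T\subseteq E$, and a rational threshold $\theta_v\in(0,1]$ for each $v\in T$.
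We write $\chi^Z$ for the incidence vector of $Z$, and $x(S)=\sum_{v\in S}x_v$
for any vector $x$. For $S\subseteq T$, let
\[
\varphi(S)=\prod_{v\in S}\frac{\theta_v}{9}.
\]

\begin{definition}
A set $S\subseteq T$ is a \emph{kernel} if there is a point $x\in Q$, called a
\emph{witness}, such that $x_v\le\theta_v$ for all $v\in T\setminus S$.
\end{definition}

The name refers to the dichotomy between kernels and spread families in
sunflower arguments~\cite{ALWZ}. If $\chi^Z\in Q$, then $Z\cap T$ is a kernel,
but guessing it takes time $|T|^{|Z\cap T|}$. We can find a kernel inside it
much faster.

\begin{lemma}\label{lem:kernel}
Given a positive integer $\Lambda$, we can compute a list of kernels, with
witnesses, that has the following property. If $\chi^Z\in Q$ and
$\varphi(Z\cap T)\ge2^{-\Lambda}$, then some listed kernel is a subset of~$Z$.
The number of steps and oracle calls is $2^{O(\Lambda)}$ times a polynomial in
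the input size.
\end{lemma}

\begin{proof}
Call $S\subseteq T$ \emph{small} if $\varphi(S)\ge2^{-\Lambda}$. A small set has
at most $\Lambda$ elements, and its subsets are small. We build a search tree
whose nodes are labeled by small sets, with $\emptyset$ at the root.

At a node $S$, let $U=T\setminus S$, and consider
\[
Q_U=\{z\in\R^U:\text{ there is }x\in Q\text{ with }z_v\ge x_v\text{ for all }v\in U\}.
\]
This polyhedron is a projection of $Q$ plus the nonnegative orthant, so we can
optimize, and hence separate, over it. If $U=\emptyset$ or $\theta|_U\in Q_U$,
then $S$ is a kernel. We list it, make it a leaf, and find a witness by
optimizing over the intersection of $Q$ with the constraints $x_v\le\theta_v$,
$v\in U$. Otherwise, separation gives $y\in\Q^U$ such that
\begin{equation}\label{eq:sep}
\sum_{v\in U}y_v(x_v-\theta_v)>0\qquad\text{for all }x\in Q.
\end{equation}
We have $y\ge0$, because $Q_U$ is nonempty and closed upwards. Sort $U$ by
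nonincreasing $y_v$. For $s=1,\dots,\Lambda$, let $J_s$ be the longest prefix of
this order with $\theta(J_s)\le s$. The children of $S$ are the small sets
$S\cup X$ with $X\subseteq J_s$ and $|X|=s$, for $s=1,\dots,\Lambda$.

\emph{Correctness.} Let $Z$ be as in the statement, and let $S\subseteq Z$ be a
node that is not a kernel. Write $v_1,\dots,v_u$ for the sorted set $U$, let
$I_j=\{v_1,\dots,v_j\}$, and put $y_{v_{u+1}}=0$. Summation by parts
in~\eqref{eq:sep}, with $x=\chi^Z$, gives
\[
\sum_{j=1}^{u}(y_{v_j}-y_{v_{j+1}})\bigl(|Z\cap I_j|-\theta(I_j)\bigr)>0 .
\]
Hence $|Z\cap I_j|>\theta(I_j)$ for some $j$. Put $X=Z\cap I_j$ and $s=|X|$.
Then $1\le s\le\Lambda$, and $X\subseteq I_j\subseteq J_s$. The set $S\cup X$ is
small, since it lies in $Z\cap T$. Thus $S$ has a strictly larger child that is
contained in $Z$. Repeating this from the root, we reach a kernel contained in
$Z$.

\emph{Running time.} For every $s$, expanding $\theta(J_s)^s$ and using
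$s!\ge(s/3)^s$ gives
\[
\sum_{X\subseteq J_s,\ |X|=s}\varphi(X)\le\frac{(\theta(J_s)/9)^s}{s!}
\le\frac{(s/9)^s}{s!}\le3^{-s}.
\]
So the values of $\varphi$ at the children of $S$ add up to at most
$\varphi(S)/2$, and the values over the whole tree add up to at most $2$. Each
node has value at least $2^{-\Lambda}$, and therefore there are at most
$2^{\Lambda+1}$ nodes. To generate the children of a node, we list the small
subsets of each $J_s$, adding one element at a time. Their number is at most
$2^\Lambda\prod_{v\in J_s}(1+\theta_v/9)\le2^\Lambda\exp(\Lambda/9)$.
\end{proof}

\section{Approximate Covering of Layered Instances}\label{sec:layered}

We now study a covering problem with no metric in it. Fix a rational
$0<\eps\le1/2$.

\begin{definition}
A \emph{layered instance} of depth $L$ and width $M$ consists of:
\begin{enumerate}\itemsep=0pt
\item partitions $\cC_1,\dots,\cC_L$ of a finite set $P$ into \emph{cells}, where
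$\cC_{\ell+1}$ refines $\cC_\ell$;
\item for each cell $C$, a family $E(C)$ of at most $M$ subsets of $C$, the
\emph{pieces owned by}~$C$;
\item positive rational budgets $\kappa_1,\dots,\kappa_L$, whose prefix sums
$K_\ell=\kappa_1+\dots+\kappa_\ell$ satisfy $K_{\ell+1}\ge(1+\eps)K_\ell$.
\end{enumerate}
\end{definition}

Cells of different levels are distinct objects, even when they are equal as
sets, and the same goes for pieces with different owners. We append a copy
$\cC_{L+1}$ of $\cC_L$ whose cells own no pieces, and put $K_0=0$. The cells form
a forest, in which the children of $C\in\cC_\ell$ are the cells of
$\cC_{\ell+1}$ contained in $C$. Let $E$ be the set of all pieces, $E_\ell$ the
set of those owned by cells of $\cC_\ell$, and
$E_{\le\ell}=E_1\cup\dots\cup E_\ell$. Let $E^+(C)$ be the set of pieces owned by
$C$ and its descendants. A piece that meets $C$ either lies in $E^+(C)$, or is
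owned by a proper ancestor of $C$.

A \emph{cover} is a set $Z\subseteq E$ whose union is $P$. It is \emph{feasible}
if $|Z\cap E_\ell|\le\kappa_\ell$ for all $\ell$. When each cell is its own only
piece, this is the compressed fire containment problem on trees, and in that
case Theorem~\ref{thm:layered} below is essentially the result of~\cite{BNZ}.

\subsection{The polytope of covers}

Let $Q_0$ be the convex hull of the incidence vectors of all covers, and let
\[
Q=\{x\in Q_0: x(E_\ell)\le\kappa_\ell\text{ for }\ell=1,\dots,L\}.
\]

\begin{lemma}\label{lem:dp}
Linear optimization and separation over $Q_0$ and over $Q$ take time $2^{O(ML)}$
times a polynomial in the input size.
\end{lemma}

\begin{proof}
Let $w\in\Q^E$. For a cell $C$, and a set $Y$ of pieces owned by its proper
ancestors, let $f(C,Y)$ be the least weight of a set $Z\subseteq E^+(C)$ such
that $Y\cup Z$ covers $C$. At level $L+1$, this value is $0$ if $Y$ covers $C$,
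and $\infty$ otherwise. At the other levels,
\[
f(C,Y)=\min_{X\subseteq E(C)}\Bigl(w(X)+\sum_{C'\text{ child of }C}f(C',Y\cup X)\Bigr).
\]
Each cell has at most $2^{ML}$ sets $Y$, and the least weight of a cover is
$\sum_{C\in\cC_1}f(C,\emptyset)$. This solves optimization over the $0/1$
polytope $Q_0$, and hence separation. Checking the $L$ budget constraints as well
gives separation over $Q$, and hence optimization.
\end{proof}

\subsection{Rounding a witness}

Fix $h\in\{0,\dots,L\}$. We take kernels with respect to $Q$ and
\begin{equation}\label{eq:theta}
T=E_{\le h},\qquad \theta_v=\frac{\eps}{M\,2^{h-\ell+1}}\quad\text{for }v\in E_\ell,\ \ell\le h.
\end{equation}

\begin{definition}
Let $Y\subseteq E_{\le\ell}$. An \emph{$\ell$-completion} of $Y$ assigns to each
$C\in\cC_{\ell+1}$ an explicitly listed probability distribution $\mu_C$, over
sets $Z\subseteq E^+(C)$ for which $Y\cup Z$ covers $C$, such that
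\begin{equation}\label{eq:completion}
\sum_{C\in\cC_{\ell+1}}\sum_Z\mu_C(Z)\,|Z\cap E_j|\le(1+2\eps)\kappa_j
\qquad\text{for }\ell<j\le L.
\end{equation}
\end{definition}

\begin{lemma}\label{lem:condition}
From a kernel $S$ and a witness $x$, we can compute an $h$-completion of $S$
within the time bound of Lemma~\ref{lem:dp}.
\end{lemma}

\begin{proof}
Write $x$ as a convex combination of vertices of $Q_0$. This defines a random
cover $Z$ with $\Pr[v\in Z]=x_v$. For $C\in\cC_{h+1}$, let $G_C$ be the event
that every piece of $Z$ owned by a proper ancestor of $C$ belongs to $S$. The
cell $C$ has one ancestor in each level $\ell\le h$, so
\[
\Pr[\text{not }G_C]\le\sum_{\ell=1}^hM\cdot\frac{\eps}{M\,2^{h-\ell+1}}\le\eps .
\]
Let $\mu_C$ be the distribution of $Z\cap E^+(C)$ conditioned on $G_C$. When
$G_C$ occurs, $S\cup(Z\cap E^+(C))$ covers $C$. Under $\mu_C$, a piece
$v\in E^+(C)$ has probability at most $x_v/(1-\eps)\le(1+2\eps)x_v$. The sets
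$E^+(C)$, for $C\in\cC_{h+1}$, are disjoint, and $x(E_j)\le\kappa_j$. This
gives~\eqref{eq:completion}.
\end{proof}

The next step uses the sparsity of basic solutions, as in~\cite{ABZ}, one level
at a time.

\begin{lemma}\label{lem:round}
From an $h$-completion of $S$, we can compute in polynomial time a cover $Y$ with
$Y\cap E_{\le h}=S$, and $|Y\cap E_\ell|\le(1+2\eps)\kappa_\ell+ML$ for all
$\ell>h$.
\end{lemma}

\begin{proof}
Start with $Y=S$. For $\ell=h+1,\dots,L$, suppose that we have an
$(\ell-1)$-completion of $Y$. Regard its probabilities $\mu_C(Z)$ as nonnegative
variables. They satisfy one equation $\sum_Z\mu_C(Z)=1$ for each $C\in\cC_\ell$,
and at most $L$ inequalities~\eqref{eq:completion}. Replace them by a vertex of
this system. A vertex has at most $|\cC_\ell|+L$ positive entries, and each cell
has at least one. Thus, for all but at most $L$ cells, $\mu_C$ is concentrated
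on a single set.

For every $C\in\cC_\ell$, add to $Y$ all pieces of $E(C)$ that occur in some set
in the support of $\mu_C$. By~\eqref{eq:completion}, the cells with a single set
add at most $(1+2\eps)\kappa_\ell$ pieces in total. The other cells add at most
$ML$ pieces.

For each child $C'$ of $C$, let $\mu_{C'}$ be the distribution of
$Z\cap E^+(C')$, where $Z$ is drawn from $\mu_C$. A piece of $Z$ that meets $C'$
lies either in $E(C)$, and then it is now in $Y$, or in $E^+(C')$. Hence
$Y\cup(Z\cap E^+(C'))$ covers $C'$. The left side of~\eqref{eq:completion} is
unchanged for $j>\ell$, so we have an $\ell$-completion of $Y$. The support of a
child is no larger than that of its parent, so the process takes polynomial
time. At the end, $Y$ has an $L$-completion. The cells of $\cC_{L+1}$ own no
pieces, and therefore $Y$ is a cover.
\end{proof}

\subsection{An approximation scheme for layered instances}

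It remains to choose $h$. The levels up to $h$ must have few enough pieces in a
feasible cover for Lemma~\ref{lem:kernel}, and the later budgets must absorb the
error of Lemma~\ref{lem:round}.

\begin{theorem}\label{thm:layered}
There is a deterministic algorithm that, given a layered instance, either
reports correctly that it has no feasible cover, or returns a cover $Y$ with
$|Y\cap E_{\le\ell}|\le(1+3\eps)K_\ell$ for all~$\ell$. Its running time is
$2^{O(ML\eps^{-3}\log2M)}$ times a polynomial in the input size.
\end{theorem}

\begin{proof}
If $Q$ is empty, there is no feasible cover. Otherwise, let $A=ML/\eps^2$, and
let $h\in\{0,\dots,L\}$ be largest such that $K_h\le A$. By geometric growth,
$\sum_{\ell\le h}K_\ell\le2A/\eps$. With the thresholds~\eqref{eq:theta}, every
feasible cover $Z$ satisfies
\begin{align*}
\log_2\frac1{\varphi(Z\cap T)}
&\le\sum_{\ell\le h}\kappa_\ell\Bigl(\log_2\frac{9M}{\eps}+h-\ell+1\Bigr)\\
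&=K_h\log_2\frac{9M}{\eps}+\sum_{\ell\le h}K_\ell
\le A\Bigl(\log_2\frac{9M}{\eps}+\frac2\eps\Bigr).
\end{align*}
Let $\Lambda$ be the last expression rounded up, so that
$\Lambda=O(ML\eps^{-3}\log2M)$. Apply Lemma~\ref{lem:kernel}, with the oracle of
Lemma~\ref{lem:dp}, and look for a listed kernel $S$ with
$|S\cap E_\ell|\le\kappa_\ell$ for all $\ell\le h$. Every feasible cover contains
a listed kernel. So, if there is no such $S$, there is no feasible cover.

Given $S$, Lemmas~\ref{lem:condition} and~\ref{lem:round} produce a cover $Y$.
For $\ell\le h$, we have $|Y\cap E_{\le\ell}|\le K_\ell$. For $\ell>h$, we have
$|Y\cap E_{\le\ell}|\le(1+2\eps)K_\ell+(\ell-h)ML$. The last term is at most
$\eps K_\ell$, because
\[
K_\ell\ge(1+\eps)^{\ell-h-1}A\ge\bigl(1+\eps(\ell-h-1)\bigr)A\ge\eps(\ell-h)A=\frac{(\ell-h)ML}{\eps}.\qedhere
\]
\end{proof}

\section{An Approximation Scheme for Doubling Metrics}\label{sec:scheme}

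In this section, distances and radii are rational, and $P\cup F$ has doubling
dimension at most $d$, for a fixed positive integer $d$. A \emph{$\delta$-net} of
a set $X$ is a maximal subset of $X$ whose pairwise distances exceed $\delta$.
Every point of $X$ is within distance $\delta$ of the net. Applying the doubling
property $\lceil\log_2(2R/\delta)\rceil$ times gives the usual packing bound:
\begin{equation}\label{eq:packing}
\text{a ball of radius }R\ge\delta\text{ contains at most }(4R/\delta)^d\text{ points of a }\delta\text{-net.}
\end{equation}

We will produce polynomially many layered instances, of logarithmic depth and
constant width. Their pieces are intersections of balls with cells. A ball that
meets several cells is paid for in each of them, so we need partitions that cut
few balls of an optimal solution, in all levels simultaneously.

\subsection{The algorithm}

Let $0<\eps\le1/8$ be rational, and let $\lambda=8^d$. Let $m$ be the least
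positive integer such that
\begin{equation}\label{eq:m}
\lambda^2g\le\eps m,\qquad\text{where }t=24m\text{ and }g=1+\lfloor\log_{1+\eps}t\rfloor .
\end{equation}
Since $g=O(\eps^{-1}\log t)$, we have $m=O(\lambda^3/\eps^3)$.

\bigskip\noindent\textbf{Algorithm 1} \emph{Non-uniform $k$-center algorithm}

\noindent The input is an instance with positive radii. If $\OPT\le1$, the
output is a $(1+6\eps,(1+\eps)^2)$-cover. We fix an order of $P$, to which the
word ``first'' refers.

\begin{enumerate}\itemsep=2pt
\item\label{st:levels} Let $a_0=0$. For $\ell=1,2,\dots$, while $a_{\ell-1}<k$, define
\[
\rho_\ell=r_{a_{\ell-1}+1},\qquad
b_\ell=\max\{i\le k:(1+\eps)r_i\ge\rho_\ell\},\qquad
a_\ell=\lfloor(1+\eps)b_\ell\rfloor .
\]
Let $L$ be the number of levels obtained.

\item\label{st:balls} For each level $\ell$, compute an $\eps\rho_\ell$-net $N_\ell$ of $F$. The
\emph{candidates} of level $\ell$ are the nonempty sets
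$P\cap B(c,(1+\eps)\rho_\ell)$, for $c\in N_\ell$.

\item\label{st:classes} The \emph{scale} of level $\ell$ is the least integer power of $t$ that is at
least $\rho_\ell$. Let $\sigma_1<\dots<\sigma_q$ be the distinct scales. For each
$s$, let $\delta_s=6\sigma_s$, and compute an $m\delta_s$-net $U_s$ of $P$.

\item\label{st:main} For every vector $(j_1,\dots,j_q)\in\{0,\dots,m-1\}^q$:
\begin{enumerate}\itemsep=2pt
\item\label{st:carve} Let $\cD_0$ be the partition of $P$ into singletons. For $s=1,\dots,q$,
represent each cell of $\cD_{s-1}$ by its first point, and assign the cell to the
first $u\in U_s$ within distance $(m+j_s)\delta_s$ of its representative. Obtain
$\cD_s$ by merging the cells assigned to the same $u$.
\item\label{st:instance} For each level $\ell$, of scale $\sigma_s$, put $\cC_\ell=\cD_s$ and
$\kappa_\ell=(1+\eps)(a_\ell-a_{\ell-1})$. The pieces of $C\in\cC_\ell$ are its
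nonempty intersections with the candidates of level $\ell$.
\item\label{st:solve} Run the algorithm of Theorem~\ref{thm:layered}. If it returns a cover $Y$,
output a pair $(c,b_\ell)$ for each piece of $Y$, where $\ell$ is its level and
$c$ is the center of a candidate that defines it, and stop.
\end{enumerate}

\item Report failure.
\end{enumerate}

Step~\ref{st:levels} rounds the radii with indices in $(a_{\ell-1},a_\ell]$ up to
$\rho_\ell$, and step~\ref{st:balls} rounds the centers. Step~\ref{st:carve}
builds the partitions from the smallest scale to the largest. It only merges
cells, so later scales cause no new cuts in the balls of earlier ones. Each scale
has only $m$ choices, and this allows us to try all combinations.

\subsection{Analysis}

\subsubsection{Bounding the depth and the width}

\begin{lemma}\label{lem:levels}
For all $\ell$, we have $a_{\ell-1}<b_\ell\le a_\ell$ and
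$a_\ell\ge(1+\eps)a_{\ell-1}$. Moreover, $L=O(\eps^{-1}\log2k)$, and at most $g$
levels have the same scale.
\end{lemma}

\begin{proof}
The index $a_{\ell-1}+1$ qualifies in the definition of $b_\ell$. Thus
$a_{\ell-1}<b_\ell\le a_\ell$, and
$a_\ell>(1+\eps)(a_{\ell-1}+1)-1>(1+\eps)a_{\ell-1}$. The bound on $L$ follows
from $a_1\ge1$ and $a_{L-1}<k$. For $\ell<L$, we have $a_\ell+1>b_\ell$, and so
$\rho_{\ell+1}<\rho_\ell/(1+\eps)$. The radii of scale $\sigma$ lie in
$(\sigma/t,\sigma]$, and hence there are at most $g$ of them.
\end{proof}

\begin{lemma}\label{lem:width}
For every $s\ge1$, the cells of $\cD_{s-1}$ have diameter at most $\sigma_s$, and
those of $\cD_s$ have diameter at most $t\sigma_s$. Step~\ref{st:instance}
defines a layered instance of width $M=\lceil(4(t^2+2)/\eps)^d\rceil$, with
$K_\ell=(1+\eps)a_\ell$.
\end{lemma}

\begin{proof}
The cells of $\cD_0$ have diameter zero. Suppose that those of $\cD_{s-1}$ have
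diameter at most $\sigma_s$. Each of them is assigned, because $U_s$ is an
$m\delta_s$-net. Every point of a cell assigned to $u$ is within distance
$(2m-1)\delta_s+\sigma_s\le12m\sigma_s$ of $u$. So the cells of $\cD_s$ have
diameter at most $t\sigma_s$, which is at most $\sigma_{s+1}$ if $s<q$. The
first statement follows by induction.

Scales do not increase with $\ell$, so $\cC_{\ell+1}$ refines $\cC_\ell$. The
prefix sums of the budgets are $(1+\eps)a_\ell$, and they grow as required by
Lemma~\ref{lem:levels}. Finally, let $p\in C\in\cC_\ell$, where $\ell$ has scale
$\sigma_s<t\rho_\ell$. If a candidate of level $\ell$ meets $C$, then its center
is within distance $t\sigma_s+2\rho_\ell\le(t^2+2)\rho_\ell$ of $p$.
By~\eqref{eq:packing}, the net $N_\ell$ has at most $M$ such points.
\end{proof}

\subsubsection{Cutting an optimal solution into pieces}

\begin{lemma}\label{lem:cut}
Fix $j_1,\dots,j_{s-1}$, and let $B$ be a candidate of a level of scale
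$\sigma_s$. Let $\nu_j(B)$ be the number of cells of $\cD_s$ that meet $B$ when
$j_s=j$. Then $\sum_{j=0}^{m-1}(\nu_j(B)-1)\le\lambda^2$.
\end{lemma}

\begin{proof}
Let $W$ be the set of representatives of the cells of $\cD_{s-1}$ that meet $B$.
The diameter of $B$ is at most $4\sigma_s$, so by Lemma~\ref{lem:width} that of
$W$ is at most $6\sigma_s=\delta_s$. Fix $w\in W$, and let
$U'=U_s\cap B(w,2m\delta_s)$. By~\eqref{eq:packing}, $|U'|\le\lambda$. For every
$j$, each point of $U_s$ within distance $(m+j)\delta_s$ of $W$ lies in $U'$. In
particular, $\nu_j(B)\le\lambda$.

Suppose that $\nu_j(B)>1$. Let $u$ be the first point of $U_s$ with
$\dist(u,W)\le(m+j)\delta_s$. If all of $W$ were within distance $(m+j)\delta_s$
of $u$, then all cells that meet $B$ would be assigned to $u$. Therefore
\[
\dist(u,W)\le(m+j)\delta_s<\dist(u,W)+\delta_s .
\]
Each $u\in U'$ satisfies this for at most one $j$. So $\nu_j(B)>1$ for at most
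$\lambda$ values of $j$.
\end{proof}

\begin{lemma}\label{lem:feasible}
If $\OPT\le1$, then one of the layered instances built by Algorithm~1 has a
feasible cover.
\end{lemma}

\begin{proof}
Let the balls $B(c_i,r_i)$ cover $P$. For $a_{\ell-1}<i\le\min\{a_\ell,k\}$, we
have $r_i\le\rho_\ell$, and $c_i$ is within distance $\eps\rho_\ell$ of $N_\ell$.
So $P\cap B(c_i,r_i)$ is empty, or is contained in a candidate of level $\ell$.
This gives families $O_\ell$, of at most $a_\ell-a_{\ell-1}$ candidates of level
$\ell$, that together cover $P$.

We choose $j_1,\dots,j_q$ in this order. Given the first $s-1$ values, let
\[
\Psi(j)=\sum_{\ell\text{ of scale }\sigma_s}\ \frac{1}{a_\ell-a_{\ell-1}}\sum_{B\in O_\ell}(\nu_j(B)-1).
\]
By Lemmas~\ref{lem:levels} and~\ref{lem:cut}, and by~\eqref{eq:m}, the average of
$\Psi(j)$ is at most $g\lambda^2/m\le\eps$. Choose $j_s$ with
$\Psi(j_s)\le\eps$. All terms are nonnegative, so each level $\ell$ of scale
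$\sigma_s$ satisfies
\[
\sum_{B\in O_\ell}\nu_{j_s}(B)\le|O_\ell|+\eps(a_\ell-a_{\ell-1})\le\kappa_\ell .
\]
Later choices do not change $\cD_s$. Hence the nonempty sets $B\cap C$, with
$B\in O_\ell$, $C\in\cC_\ell$ and $1\le\ell\le L$, form a feasible cover.
\end{proof}

\subsubsection{Obtaining the approximation scheme}

\begin{lemma}\label{lem:output}
If Algorithm~1 does not fail, its output is a $(1+6\eps,(1+\eps)^2)$-cover.
\end{lemma}

\begin{proof}
A piece of level $\ell$ lies in a ball of radius
$(1+\eps)\rho_\ell\le(1+\eps)^2r_{b_\ell}$ around the center that is output for
it. So $P$ is covered with dilation $(1+\eps)^2$. Now fix a type $i$. If
$i<b_1$, no pair has type at most $i$. Otherwise, let $\ell$ be largest with
$b_\ell\le i$. The sequence $b_1,b_2,\dots$ increases, so the number of pairs of
type at most $i$ is at most
\[
|Y\cap E_{\le\ell}|\le(1+3\eps)(1+\eps)a_\ell\le(1+3\eps)(1+\eps)^2b_\ell\le(1+6\eps)i,
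\]
where the last step uses $\eps\le1/8$.
\end{proof}

These lemmas give the main result.

\begin{theorem}\label{thm:main}
Fix $d\ge1$ and $0<\eps\le1/2$. For instances of NUkC of doubling dimension at
most~$d$, a $(1+\eps,1+\eps)$-approximation can be computed deterministically.
The running time is $(2k)^{f}$ times a fixed polynomial in the input size, where
$f=(2^d/\eps)^{O(d)}$.
\end{theorem}

\begin{proof}
We have $\OPT=0$ exactly when $P\subseteq F$ and $|P|\le k$, and this case is
trivial. Otherwise, $\OPT$ is one of the positive ratios $\dist(p,c)/r_i$, with
$p\in P$, $c\in F$ and $r_i>0$. We try these ratios $\beta$ in increasing order.
For each of them, we multiply the radii by $\beta$. We then replace the zero
radii by a positive rational that is smaller than all other radii, and smaller
than half of the least positive distance. A ball of this radius contains only
its center, even after dilation by $2$. We run Algorithm~1 with parameter
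$1/\lceil8/\eps\rceil$, and stop at the first success. By
Lemma~\ref{lem:feasible} and Theorem~\ref{thm:layered}, this happens for some
$\beta\le\OPT$. By Lemma~\ref{lem:output}, the output is a
$(1+\eps,(1+\eps)\beta)$-cover of the original instance.

Each run builds at most $m^L$ layered instances. They have polynomial size,
depth $L=O(\eps^{-1}\log2k)$, and width $M=(2^d/\eps)^{O(d)}$. The time bound
follows from Theorem~\ref{thm:layered}.
\end{proof}

The guarantee can also be stated for each radius separately.

\begin{corollary}\label{cor:two}
For fixed $d$ and $\eps$, we can cover $P$ in polynomial time, with dilation
$(1+\eps)\OPT$, using at most two balls of each type. Moreover, a radius that
occurs $k'$ times in the input is used at most $\lceil(1+\eps)k'\rceil$ times.
\end{corollary}

\begin{proof}
Let $z=\max\{2,\lceil1/\eps\rceil\}$, and apply Theorem~\ref{thm:main} with
accuracy $1/z$. Write down the types $1,\dots,k$ in order, with each multiple of
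$z$ written twice. This list has $\lfloor(1+1/z)i\rfloor$ entries that are at
most $i$. So, if we sort the pairs of the cover by type, the $j$-th entry of the
list is at most the type of the $j$-th pair. Giving that entry to the pair does
not decrease its radius. Among any $k'$ consecutive types, at most
$\lceil k'/z\rceil\le\lceil\eps k'\rceil$ are written twice.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

Known results show that neither factor $1+\eps$ in Theorem~\ref{thm:main} can be
replaced by $1$. Without additional balls, dilation $1.82\,\OPT$ is NP-hard to
achieve in the plane~\cite{FG}. For arbitrary radii, no constant factor is
possible in Euclidean spaces of fixed dimension, unless
$\mathrm{NP}=\mathrm{RP}$~\cite[Theorem~18]{Ban}. In the other direction,
$(1+\eps,1)$-approximations for all $\eps$ would give a PTAS for covering points
in $\R^3$ by the fewest balls of a given family of unit balls, and that problem
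is APX-hard~\cite{CG}.

We show that the exponent of the running time must also depend on $\eps$. We use
Gap-ETH~\cite{Din,MR} in the following form, where the bound on occurrences
comes from the standard linear-size reduction~\cite{PY}. There are rationals
$c_0,\eta\in(0,1)$ and an integer $\Delta$ such that no deterministic algorithm
solves the next problem in time $O(2^{c_0m})$. The input is a formula with $m$
clauses of three literals each, in which every variable occurs in at most
$\Delta$ clauses. The task is to distinguish satisfiable formulas from those in
which every assignment violates at least $\eta m$ clauses.

\begin{theorem}\label{thm:lower}
Assume Gap-ETH. There is $c>0$ such that, for every sufficiently small rational
$\eps>0$, no deterministic algorithm computes a $(1+\eps,6/5)$-approximation in
time $O(n^{c/\eps})$, even if $P=F\subset\R$.
\end{theorem}

\begin{proof}
Take a formula as above, with $N\le3m$ variables. Let $\gamma=40\Delta\eps/\eta$,
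and assume that $\gamma\le1$. Put $w_j=\lceil N(1+\gamma)^j\rceil$ for
$j=1,\dots,m$.

\emph{Construction.} The balls have \emph{ranks} $0,\dots,2m$. There are $N$
balls of rank $0$ and, for each $j$, there are $2w_j$ balls of rank $2j-1$ and
$w_j$ balls of rank $2j$. Let $k$ be their total number, and let
$\tau=1/(100k)$. Rank $0$ has radius $2.1$, and rank $\ell\ge1$ has radius
$\tau^\ell$. A \emph{group} of rank $\ell$ is a set of $2k+1$ equally spaced
points. It spans an interval of length $\tau^\ell$ if $\ell\ge1$, and of length
$0.1$ if $\ell=0$.

Each variable $x$ has an origin $o_x$, and consecutive origins are $100$ apart.
We create the points $o_x-1$ and $o_x+1$, and a group of rank $0$ in
$[o_x,o_x+0.1]$. The \emph{zone} of the literal $x$ is $[o_x+3,o_x+3.1]$, and
that of $\neg x$ is $[o_x-3.1,o_x-3]$. For each of the three literals $z$ of
clause $j$, we put $w_j$ groups of rank $2j-1$ in the zone of $z$, and $w_j$
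groups of rank $2j$ in the zone of $\neg z$. A zone receives at most $k$ groups,
so we can keep them at distance at least $3\tau$ from each other.

\emph{Satisfiable formulas.} Take a satisfying assignment. For each $x$, a ball
of rank $0$ centered at $o_x+1$ or $o_x-1$ covers all points of $x$, except those
in the zone of its false literal. Then $3w_j$ groups of clause $j$ remain, and at
most $2w_j$ of them have rank $2j-1$. The balls of ranks $2j-1$ and $2j$ cover
them. So $\OPT\le1$.

\emph{From a cover to an assignment.} Take a $(1+\eps,6/5)$-cover, and consider
its dilated balls, of which there are at most $2k$. A ball of rank $\ell\ge1$ has
diameter $2.4\tau^\ell$. It meets at most one group, and it contains at most one
point of a group of rank less than $\ell$. Hence every group of rank $\ell$ is
met by a ball of rank at most $\ell$. A ball of rank $0$ has diameter $5.04$, so
it contains points of only one variable, and meets at most one zone.

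It follows that every variable has a ball of rank $0$, and that at most $\eps N$
variables have more than one. Call a clause \emph{dirty} if it contains such a
variable, and \emph{clean} otherwise. The number $H$ of dirty clauses is at most
$3\Delta\eps m$. For each variable with a single ball of rank $0$, choose a zone
that this ball misses, and make the literal of that zone false. Set the other
variables arbitrarily.

A clean clause $i$ has $3w_i$ groups in the chosen zones. If it is violated, all
of them have rank $2i-1$. Let $j$ be clean and violated. Counting the balls of
rank at most $2j-1$, we get
\[
N+3w_j+3\sum_{i<j,\ i\text{ clean}}w_i\le(1+\eps)\Bigl(N+2w_j+3\sum_{i<j}w_i\Bigr),
\]
and therefore
\[
w_j\le3\sum_{i<j,\ i\text{ dirty}}w_i+\eps\Bigl(N+3\sum_{i\le j}w_i\Bigr).
\]
We have $N\le w_j$ and $w_i\le2(1+\gamma)^{i-j}w_j$. So the last term is at most
$13\eps w_j/\gamma\le w_j/2$, and
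\[
\sum_{i<j,\ i\text{ dirty}}(1+\gamma)^{i-j}\ge\frac1{12}.
\]
Summed over all $j>i$, a dirty clause $i$ contributes at most $1/\gamma$ to the
left sides. Thus at most $12H/\gamma$ clean clauses are violated. The total
number of violated clauses is at most
$13H/\gamma\le39\Delta\eps m/\gamma<\eta m$.

\emph{Running time.} We can thus distinguish the two kinds of formulas by running
the assumed algorithm, and testing whether its output is a $(1+\eps,6/5)$-cover.
We have $k=O(m^22^{2\gamma m})$ and $n=O(k^2)=O(m^42^{4\gamma m})$, and all
numbers have $m^{O(1)}$ bits. For $c=c_0\eta/(200\Delta)$, the algorithm takes
time $m^{O(1)}2^{0.8c_0m}$. The construction and the test take time
$m^{O(1)}2^{8\gamma m}$. For small $\eps$, this contradicts Gap-ETH.
\end{proof}

\section{Generalizations}\label{sec:general}

Here $P\subset\Q^D$, the dimension $D$ is fixed, and the norm is $\ell_1$,
$\ell_2$ or $\ell_\infty$.

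\subsection{Placing centers anywhere}

\begin{corollary}\label{cor:euclid}
For fixed $D$ and $\eps$, a $(1+\eps,1+\eps)$-approximation can be computed in
polynomial time, both when $F$ is a finite subset of $\Q^D$ and when $F=\R^D$.
\end{corollary}

\begin{proof}
Suppose that $F=\R^D$. We may move the center of each ball to the center of a
smallest ball enclosing its clients. For $\ell_2$, this is the circumcenter,
within their affine hull, of at most $D+1$ affinely independent clients. For
$\ell_1$ and $\ell_\infty$, a smallest enclosing ball is given by a vertex of a
linear program in $D+1$ variables. That vertex is determined by $D+1$
constraints, each of which comes from a client and a facet of the unit ball. In
all three cases, we can replace $F$ by a computable set of $O(|P|^{D+1})$
rational points, and the optimum is preserved for every list of radii.

Now apply Theorem~\ref{thm:main} with $d=O(D)$. Euclidean distances may be
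irrational, so we round each ratio $\beta$ up to a rational, within a factor
$1+\eps$. After that, Algorithm~1 only compares distances with rationals, which
is done exactly by squaring. Dividing $\eps$ by $3$ absorbs the rounding.
\end{proof}

\subsection{Geometric burning}

The \emph{burning number} $b(P)$ is the least $k$ for which there are centers
$c_1,\dots,c_k$ with $P\subseteq\bigcup_iB(c_i,k-i)$. The centers lie in $P$ for
point burning, and in $\R^D$ for anywhere burning~\cite{KMM,KY}. In both cases,
$b(P)\le|P|$. Increasing $k$ provides more balls and also larger ones, so the two
relaxations merge into a single approximation ratio.

\begin{theorem}\label{thm:burning}
Point burning and anywhere burning have a PTAS in every fixed dimension, under
the $\ell_1$, $\ell_2$ and $\ell_\infty$ norms. Point burning also has a PTAS in
metrics of fixed doubling dimension.
\end{theorem}

\begin{proof}
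Let $F=P$ for point burning. For anywhere burning, let $F$ be the finite set from
the proof of Corollary~\ref{cor:euclid}. For each $k\le1/\eps$, we try all
$|F|^k$ placements. This finds an optimal solution if $b(P)\le1/\eps$.

Otherwise, we consider the integers $k>1/\eps$ in increasing order. For each of
them, we apply Theorem~\ref{thm:main} or Corollary~\ref{cor:euclid} with
$r_i=k-i$, and we stop as soon as the output is a $(1+\eps,1+\eps)$-cover. This
happens for some $k\le b(P)$, because $\OPT\le1$ when $k=b(P)$.

Sort the pairs of the cover by type, and let
$k'=\lceil(1+\eps)k\rceil\le(1+2\eps)k$. There are at most $k'$ pairs. The $j$-th
pair has type $i\ge j/(1+\eps)$, so its ball has radius
\[
(1+\eps)(k-i)\le(1+\eps)k-j\le k'-j .
\]
Its center can therefore serve as $c_j$ in a solution of length $k'$, and any
remaining centers are chosen arbitrarily. The length is at most
$(1+2\eps)\,b(P)$.
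\end{proof}

\section{Final Remarks}\label{sec:final}

We have shown that, in fixed dimension, an arbitrarily small fraction of
additional balls brings the dilation of NUkC arbitrarily close to the optimum,
whatever the radii. The metric enters the algorithm only through the
construction of the layered instances. Lemma~\ref{lem:kernel} does not even
require a covering problem, and it may be useful for other problems with
logarithmically many budgets.

Some questions remain. The exponent in Theorem~\ref{thm:main} is far above the
bound $\Omega(1/\eps)$ of Theorem~\ref{thm:lower}, and we do not know whether it
can be made independent of the dimension. We also do not know whether
Theorem~\ref{thm:main} extends to shortest-path metrics of planar graphs, where a
cell may need an unbounded number of balls of its own scale. Finally, when
centers may lie anywhere in the plane, equal radii admit a
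$(1+\eps,1)$-approximation~\cite{HM}. We leave open whether arbitrary radii do.

\end{document}
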